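\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bfL}{\mathbf L}
\newcommand{\calE}{\mathcal E}
\newcommand{\calD}{\mathcal D}
\newcommand{\calR}{\mathcal R}
\newcommand{\sfd}{\mathsf d}
\newcommand{\Bh}{\mathsf{Bh}}
\newcommand{\rmL}{\mathrm L}
\newcommand{\rmC}{\mathrm C}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
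\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A tangent inequality for\\ one-dimensional quasistatic viscoelasticity\\
with Bhattacharya-like viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mielke and Sumners on one-dimensional
quasistatic viscoelasticity with Bhattacharya-like viscosity. The spatially
discrete flows converge strongly to a semiflow that satisfies a local
contraction estimate in the intrinsic distance. Its orbits are weak solutions,
curves of maximal slope and, under a geodesic convexity hypothesis, solutions
of an evolutionary variational inequality. The proof rests on one scalar
Taylor inequality in the viscosity-adapted strain. It needs no linearized
flow, no Riemannian Hessian and no separate chain rule, and it removes the
monotonicity assumption that was used for the energy balance.
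\end{abstract}

\section{Introduction}

Let a viscoelastic bar with reference domain $\Omega={]0,1[}$ have its ends
fixed at $0$ and $1$. Writing $[f]:=\int_\Omega f\dd x$, its strain belongs to
\[
 \bfP:=\big\{\,p\in\rmL^1(\Omega)\ \big|\ [p]=1,\ p>0\text{ a.e.}\,\big\}.
\]
In the absence of inertia the strain evolves according to
\begin{equation}\label{eq:PDE}
 \dot p=-k(p)\big(W'(p)-G-c(p)\big),\qquad
 c(p):=\frac{[k(p)(W'(p)-G)]}{[k(p)]}.
\end{equation}
Here $W$ is the stored energy density, $G$ is the integrated load, and the
multiplier $c(p)$ enforces $[p]=1$. The viscosity $1/k$ is called
\emph{Bhattacharya-like} if $k(p)$ is comparable to $p$. Equation
\eqref{eq:PDE} is the gradient flow of the energy $\calE(p):=[W(p)-Gp]$ for the
dissipation potential $\calR(p,\dot p):=\frac12[\dot p^2/k(p)]$. The dual
potential satisfies
\[
 \calR^*\big(p,-\mathrm D\calE(p)\big)=\tfrac12\|\psi(p)\|^2
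 \quad\text{with}\quad
 \psi(p):=\sqrt{k(p)}\,\big(W'(p)-G-c(p)\big),
\]
where $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ always refer to
$\rmL^2(\Omega)$.

Ball and \c Seng\"ul \cite{BalSen15} treated constant $k$, and Mielke, Ortner
and \c Seng\"ul \cite{MiOrSe14} proved existence for $k(p)=\kappa p$. The
general Bhattacharya-like case is due to Mielke and Sumners \cite{MieSum26}.
Their main result says that the flows of step functions converge to a semiflow
with a local contraction property in the intrinsic distance $\calD^k$, and that
the orbits are weak solutions, curves of maximal slope and, conditionally,
solutions of an evolutionary variational inequality (EVI), see
\cite[Thms.\,4.5, 5.1, 5.5, 5.7]{MieSum26}. They linearize the discrete flows,
compute the Riemannian Hessian of $\calE$, and transport geodesics by a family
of flows with interpolated loads. The energy balance then requires a chain
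rule, which they obtain by truncation under an additional monotonicity
condition.

We derive all four statements from one inequality. Put
\[
 b(p):=\int_0^p\frac{\mathrm dr}{\sqrt{k(r)}}\qquad\text{and}\qquad
 \sfd(p,q):=\|b(p)-b(q)\|.
\]
Thus $\sfd$ is the length of a chord of the hypersurface
$b(\bfP)\subset\rmL^2(\Omega)$. For frozen $x$ and $c$, the scalar function
$W(p)-(G(x)+c)p$ is semiconvex in the variable $b(p)$. When we integrate its
tangent inequality over $\Omega$, the term $c\,[q-p]$ vanishes, and we are left
with
\begin{equation}\label{eq:Tangent}
 \calE(q)\ \ge\ \calE(p)+\big\langle\psi(p),\,b(q)-b(p)\big\rangle
 +\frac{\bfL(E)}2\,\sfd(p,q)^2\qquad\text{if }\calE(p)\le E,
\end{equation}
where $\bfL$ is an affine function. As \eqref{eq:PDE} reads
$\partial_tb(p)=-\psi(p)$, strong convergence follows from Gr\"onwall's lemma,
and the energy balance from the choice $q=p(t{+}h)$. To pass from $\sfd$ to
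$\calD^k$ we add up chords. The affine dependence of $\bfL$ on $E$ keeps the
energy along a short optimal chain of chords bounded, uniformly in the
discretization.

Section~\ref{se:Step} contains the assumptions, the proof of
\eqref{eq:Tangent}, and its consequences for step functions.
Section~\ref{se:Dist} recalls $\calD^k$, and Section~\ref{se:Contr} constructs
the semiflow (Theorem~\ref{th:Semiflow}). The three characterizations are
Theorems~\ref{th:Weak}, \ref{th:Slope} and \ref{th:EVI} in
Section~\ref{se:Char}. These four theorems contain the four quoted above. We
correct one constant (Remark~\ref{re:Rate}) and two signs in the printed
statements, and we use no result of \cite{MieSum26}.

Several ingredients have earlier sources. The variable $b$ appears in the
introduction of \cite{MieSum26} as an interpretation of the assumptions. For
$k(p)=\kappa p$ the distance $\sfd$ is a multiple of the Hellinger distance, on
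which the generalized convexity and the EVI of \cite{MiOrSe14} are built.
Comparing step-function solutions by $\rmL^2$ monotonicity is the method of
\cite{BalSen15}, which follows Brezis \cite{Brez73}. Subgradient inequalities
with a modulus that depends on the energy belong to the theory of
$\varphi$-convex functions \cite{DeMaTo85}. The proof of
Proposition~\ref{pr:Contr} adapts to such a modulus two principles known for
constant modulus: an EVI flow forces convexity along geodesics
\cite{DanSav08}, and its estimates pass to the induced length distance
\cite[Thm.\,3.5]{AmErSa16}; see also \cite{ChaLac25}.

\section{Estimates for step functions}\label{se:Step}

\subsection{The tangent inequality}

Throughout we work under the standing assumptions of \cite{MieSum26}. We have
$G\in\rmC^0(\ol\Omega)$ and $W\in\rmC^2({]0,\infty[})$, the function $W$ is the
sum of a convex and a bounded continuous function, and $W(p)\to\infty$ as
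$p\to0$ and as $p\to\infty$. The function $k$ is differentiable on
${]0,\infty[}$, and there are constants $\ol\kappa\ge\ul\kappa>0$ and
$C_k,\lambda_W,B_1,B_2,B_3\in\R$ such that, for all $p>0$,
\begin{subequations}
\begin{gather}
 \ul\kappa\,p\le k(p)\le\ol\kappa\,p,\qquad |k'(p)|\le C_k,\label{eq:A1}\\
 k(p)W''(p)+\tfrac12k'(p)W'(p)\ge\lambda_W,\label{eq:A2}\\
 |k(p)W'(p)|\le B_1W(p)+B_2+B_3(p-1).\label{eq:A3}
\end{gather}
\end{subequations}
Letting $p\to0$ shows $B_1\ge0$. The energy is bounded below. By Fatou's lemma,
with $W(0):=\infty$, the sublevels
$\Sigma(E):=\{p\in\bfP\mid\calE(p)\le E\}$ are closed in $\rmL^1(\Omega)$. Their
union is denoted by $\dom(\calE)$.

By \eqref{eq:A1}, the ratio of $\sfd(p,q)$ to $\|\sqrt p-\sqrt q\|$ lies between
$2/\sqrt{\ol\kappa}$ and $2/\sqrt{\ul\kappa}$. Hence
\begin{equation}\label{eq:dL1}
 \ol\kappa^{\,-1/2}\|p-q\|_{\rmL^1}\le\sfd(p,q)
 \le2\ul\kappa^{-1/2}\|p-q\|_{\rmL^1}^{1/2}\qquad\text{for }p,q\in\bfP,
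\end{equation}
so convergence in $\sfd$ is the same as convergence in $\rmL^1(\Omega)$. With
$\osc G:=\max G-\min G$, we define the nonincreasing affine function
\[
 \bfL(E):=\lambda_W-\frac{C_k}2\Big(\osc G
   +\frac{B_1(E+\max G)+B_2}{\ul\kappa}\Big).
\]
Because $\bfL$ is affine, for each $E\in\R$ there is $\Delta_E>0$ such that
\begin{equation}\label{eq:Delta}
 \Delta_E^2\,|\bfL(m)|\le m-E\qquad\text{for all }m\ge E+1.
\end{equation}

\begin{lemma}[Tangent inequality]\label{le:Tangent}
The multiplier $c$ is bounded on $\Sigma(E)$. Inequality \eqref{eq:Tangent}
holds for all $q\in\dom(\calE)$ and all $p\in\Sigma(E)$ with
$\psi(p)\in\rmL^2(\Omega)$.
\end{lemma}

\begin{proof}
For $p\in\Sigma(E)$ we have $[W(p)]\le E+\max G$, $[p-1]=0$ and
$[k(p)]\ge\ul\kappa$. Thus \eqref{eq:A3} gives, for every $x$,
\[
 |G(x)+c(p)|\le\Big|G(x)-\frac{[k(p)G]}{[k(p)]}\Big|
   +\frac{\big[\,|k(p)W'(p)|\,\big]}{[k(p)]}
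 \le\osc G+\frac{B_1(E+\max G)+B_2}{\ul\kappa}.
\]
Fix $x$, put $a:=G(x)+c(p)$, and define $h$ on ${]0,\infty[}$ by
$h(b(r))=W(r)-ar$. Then
\[
 h'(b(r))=\sqrt{k(r)}\,\big(W'(r)-a\big),\qquad
 h''(b(r))=k(r)W''(r)+\tfrac12k'(r)\big(W'(r)-a\big).
\]
By \eqref{eq:A1}, \eqref{eq:A2} and the bound on $a$, we have
$h''\ge\bfL(E)$. Taylor's formula at $b(p(x))$ yields, almost everywhere,
\[
 W(q)-W(p)-\big(G+c(p)\big)(q-p)\ge\psi(p)\big(b(q)-b(p)\big)
 +\tfrac12\bfL(E)\big(b(q)-b(p)\big)^2 .
\]
Integrate over $\Omega$ and use $[q-p]=0$.
\end{proof}

\begin{remark}[The rate]\label{re:Rate}
The rate $\bfL^{\mathrm{inf}}(E)$ in \cite[Cor.\,2.7]{MieSum26} differs from
$\bfL(E)$ in two places. It has the cruder bound
$(1+\ol\kappa/\ul\kappa)\|G\|_{\rmL^\infty}$ in place of $\osc G$, and it has
$E$ in place of $E+\max G$. The latter is a slip, since \eqref{eq:A3} involves
$[W(p)]=\calE(p)+[Gp]$. Indeed, a constant load $G$ lowers all energies by $G$
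and does not change the flow, whereas for $B_1>\ul\kappa+\ol\kappa$ the printed
rate would tend to $+\infty$ with $G$.
\end{remark}

\subsection{The discrete flows}

Let $\bbP_N$ denote averaging over the $N$ equal subintervals of $\Omega$. Set
$\bfP_N:=\bbP_N\bfP$, $\Sigma_N(E):=\Sigma(E)\cap\bfP_N$ and $G^N:=\bbP_NG$. The
sets $\Sigma_N(E)$ are compact. For $p\in\dom(\calE)$ we have
\begin{equation}\label{eq:Recovery}
 \bbP_Np\to p\ \text{ in }\rmL^1(\Omega)\qquad\text{and}\qquad
 \calE(\bbP_Np)\to\calE(p).
\end{equation}
Here the lower bound for the energies is semicontinuity. The upper bound
follows from Jensen's inequality for the convex part of $W$ and dominated
convergence for the bounded part.

The discrete equation is \eqref{eq:PDE} on $\bfP_N$, with $G^N$ in place of $G$.
This replacement does not change $c$ on $\bfP_N$, so the equation reads
\begin{equation}\label{eq:ODE}
 \partial_t\,b(p^N)=-\sqrt{k(p^N)}\,\big(W'(p^N)-G^N-c(p^N)\big)
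 =-\bbP_N\psi(p^N).
\end{equation}
This is a locally Lipschitz ODE with $[\dot p^N]=0$, and
\begin{equation}\label{eq:EDB.N}
 \ddt\calE(p^N)=\big[\big(W'(p^N)-G^N-c(p^N)\big)\dot p^N\big]
 =-\|\partial_tb(p^N)\|^2 .
\end{equation}
Hence solutions remain in the compact sublevels and define a global semiflow
$(S^N_t)_{t\ge0}$ on $\bfP_N$. For $q\in\bfP_N$, the projection in
\eqref{eq:ODE} disappears on testing with $b(q)-b(p^N)$. Thus
\eqref{eq:Tangent} becomes
\begin{equation}\label{eq:ChordEVI}
 \ddt\sfd(p^N,q)^2\le2\big(\calE(q)-\calE(p^N)\big)-\bfL(E)\,\sfd(p^N,q)^2
 \qquad\text{whenever }\calE(p^N)\le E .
\end{equation}

\begin{lemma}[Comparison of discrete solutions]\label{le:Compare}
There are numbers $\eps_{N,M}\ge0$, with $\eps_{N,N}=0$ and $\eps_{N,M}\to0$ as
$N,M\to\infty$, such that all $p\in\Sigma_N(E)$ and $q\in\Sigma_M(E)$ satisfy
\[
 \sfd(S^N_tp,S^M_tq)\le\ee^{-\bfL(E)t}\,\sfd(p,q)
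 +\eps_{N,M}\int_0^t\ee^{-\bfL(E)r}\dd r\qquad\text{for }t\ge0.
\]
\end{lemma}

\begin{proof}
Let $p^N$ and $q^M$ be the two solutions, and put $z:=b(p^N)-b(q^M)$. Adding
\eqref{eq:Tangent} to the same inequality with the arguments exchanged gives
$\langle\psi(p^N)-\psi(q^M),z\rangle\ge\bfL(E)\|z\|^2$. Moreover,
\[
 \|\bbP_N\psi(p^N)-\psi(p^N)\|=\big\|\sqrt{k(p^N)}\,(G-G^N)\big\|
 \le\sqrt{\ol\kappa}\,\|G-G^N\|_{\rmL^\infty}=:\eps_N\to0 .
\]
So $\frac12\ddt\|z\|^2\le-\bfL(E)\|z\|^2+(\eps_N+\eps_M)\|z\|$. For $N=M$ the
last term is absent, because then $\bbP_Nz=z$. Gr\"onwall's lemma gives the
claim.
\end{proof}

\section{Intrinsic distances}\label{se:Dist}

The Riemannian distance $\calD^k_N$ on $\bfP_N$ is given by
\[
 \calD^k_N(p,q)^2:=\inf\Big\{\int_0^1\|\partial_sb(\gamma)\|^2\dd s\ \Big|\
 \gamma\in\rmC^1([0,1];\bfP_N),\ \gamma(0)=p,\ \gamma(1)=q\Big\}.
\]
We call the integral the action of $\gamma$; its integrand equals
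$[(\partial_s\gamma)^2/k(\gamma)]$. The intrinsic distance on $\bfP$ is defined
in \cite{MieSum26} as
\begin{equation}\label{eq:DefD}
 \calD^k(p,q):=\lim_{N\to\infty}\ \lim_{M\to\infty}
 \calD^k_{M!}(\bbP_Np,\bbP_Nq).
\end{equation}

\begin{lemma}[Arcs and chords]\label{le:Dist}\mbox{}
\begin{itemize}
\item[(a)] For $p,q\in\bfP_N$ we have
 $\sfd(p,q)\le\calD^k_N(p,q)\le\pi\ul\kappa^{-1/2}\|p-q\|_{\rmL^1}^{1/2}$.
\item[(b)] For fixed $N$ and $E$ we have $\calD^k_N=(1+o(1))\,\sfd$ as
 $\sfd\to0$, uniformly on $\Sigma_N(E)$.
\item[(c)] Formula \eqref{eq:DefD} defines a distance on $\bfP$ that obeys the
 bounds in (a). If $p_M,q_M\in\bfP_{M!}$ converge to $p,q\in\bfP$, then
 $\calD^k_{M!}(p_M,q_M)\to\calD^k(p,q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The lower bound is the Cauchy--Schwarz inequality. For the upper bound take
$\gamma=p\cos^2\frac{\pi s}2+q\sin^2\frac{\pi s}2$, which satisfies
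$(\partial_s\gamma)^2\le\pi^2\gamma\,|p-q|$.

(b) The functions in $\Sigma_N(E)$ take values in a compact interval on which
$k$ is positive and uniformly continuous. So $\sfd(p,q)^2$ and the action of the
segment $(1-s)p+sq$ both equal $(1+o(1))\,[(q-p)^2/k(p)]$.

(c) The inner limit $A_N$ in \eqref{eq:DefD} exists by monotonicity, since
$\bfP_{M!}\subset\bfP_{(M+1)!}$. The triangle inequality and (a) give
\[
 \limsup_{M\to\infty}\big|\calD^k_{M!}(p_M,q_M)-A_N\big|
 \le\pi\ul\kappa^{-1/2}\big(\|p-\bbP_Np\|_{\rmL^1}^{1/2}
 +\|q-\bbP_Nq\|_{\rmL^1}^{1/2}\big).
\]
The right-hand side tends to $0$ as $N\to\infty$. Hence
$\calD^k_{M!}(p_M,q_M)$ and $A_N$ converge to the same limit. The triangle
inequality and the bounds in (a) pass to this limit.
\end{proof}

\section{Local contraction and strong convergence}\label{se:Contr}

\subsection{Contraction along chains of chords}

\begin{proposition}[Local contraction, uniformly in $N$]\label{pr:Contr}
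If $p,q\in\Sigma_N(E)$ and $\calD^k_N(p,q)<\Delta_E$, then
\[
 \calD^k_N(S^N_tp,S^N_tq)\le\ee^{-\bfL(E+1)t}\,\calD^k_N(p,q)
 \qquad\text{for all }t\ge0.
\]
\end{proposition}

\begin{proof}
Let $\calD^k_N(p,q)<\ell<\Delta_E$, and choose a curve $\gamma$ from $p$ to $q$
with action at most $\ell^2$. It lies in $\Sigma_N(R)$ for some $R$, whose size
will not matter. Given $n\ge2$, choose $p=p_0,p_1,\dots,p_n=q$ in the compact
set $\Sigma_N(R)$ so as to minimize $\sum_i d_i^2$, where
$d_i:=\sfd(p_{i-1},p_i)$. Comparison with the points $\gamma(i/n)$ shows
$\sum_i d_i^2\le\ell^2/n$.

\emph{Step 1. The chain lies in $\Sigma_N(E{+}1)$.} Put $e_i:=\calE(p_i)$ and
$m:=\max_ie_i=e_j$. Suppose that $m>E+1$, so that $0<j<n$. For $0<i<n$,
replacing $p_i$ by $S^N_tp_i\in\Sigma_N(R)$ cannot decrease $d_i^2+d_{i+1}^2$.
Differentiating at $t=0$ and using \eqref{eq:ChordEVI} at level $m$, we find
\[
 (e_i-e_{i-1})-(e_{i+1}-e_i)\le\tfrac12|\bfL(m)|\,(d_i^2+d_{i+1}^2).
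\]
Sum over the indices from $i$ to $j$. Since $e_{j+1}\le e_j$, this gives
$e_i-e_{i-1}\le|\bfL(m)|\,\ell^2/n$ for $1\le i\le j$. Summing again and using
\eqref{eq:Delta}, we reach the contradiction
\[
 m-E\le e_j-e_0\le|\bfL(m)|\,\ell^2\le(\ell/\Delta_E)^2\,(m-E)<m-E .
\]

\emph{Step 2. Transport of the chain.} By Step 1 and Lemma~\ref{le:Compare}, the
points $S^N_tp_i$ lie in $\Sigma_N(E{+}1)$, and their consecutive
$\sfd$-distances are at most $\ee^{-\bfL(E+1)t}d_i$. We have
$\max_id_i\le\ell/\sqrt n$ and $\sum_id_i\le\ell$. So Lemma~\ref{le:Dist}(b)
yields, as $n\to\infty$,
\[
 \calD^k_N(S^N_tp,S^N_tq)\le\sum_{i=1}^n\calD^k_N(S^N_tp_{i-1},S^N_tp_i)
 \le(1+o(1))\,\ee^{-\bfL(E+1)t}\,\ell .
\]
It remains to let $\ell$ decrease to $\calD^k_N(p,q)$.
\end{proof}

\subsection{The limiting semiflow}

\begin{theorem}[Semiflow and local contraction]\label{th:Semiflow}
There is a semiflow $(S_t)_{t\ge0}$ on $\dom(\calE)$, with continuous orbits
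along which $\calE$ is nonincreasing, that has the following properties.
\begin{itemize}
\item[(a)] If $\bfP_N\ni p^N_0\to p_0\in\dom(\calE)$ in $\rmL^1(\Omega)$, then
 $S^N_tp^N_0\to S_tp_0$ in $\rmL^1(\Omega)$, locally uniformly in $t\ge0$.
\item[(b)] For all $p,q\in\Sigma(E)$ and $t\ge0$ we have
 $\sfd(S_tp,S_tq)\le\ee^{-\bfL(E)t}\,\sfd(p,q)$.
\item[(c)] For all $p,q\in\Sigma(E)$ with $\calD^k(p,q)<\Delta_{E+1}$ we have
 \[
  \calD^k(S_tp,S_tq)\le\ee^{-\bfL(E+2)t}\,\calD^k(p,q)
  \qquad\text{for all }t\ge0.
 \]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1. Construction.} By \eqref{eq:Recovery}, Lemma~\ref{le:Compare} and
\eqref{eq:dL1}, the curves $t\mapsto S^N_t\bbP_Np_0$ form a Cauchy sequence in
$\rmC^0([0,T];\rmL^1(\Omega))$ for every $T$. Call the limit $S_tp_0$. As the
sublevels are closed, $S_tp_0\in\bfP$ and $\calE(S_tp_0)\le\calE(p_0)$.
Lemma~\ref{le:Compare} with $N=M$ now proves (a) whenever $\calE(p^N_0)$ is
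bounded. Applied to the initial values $S^N_r\bbP_Np_0$, this gives
$S_{t+r}=S_tS_r$. Hence $\calE$ is nonincreasing along orbits.

\emph{Step 2. The estimates.} For $E'>E$ and large $N$, the points $\bbP_Np$ and
$\bbP_Nq$ lie in $\Sigma_N(E')$. Part (b) follows from Lemma~\ref{le:Compare} on
letting $N\to\infty$ and then $E'\to E$. For (c), apply
Proposition~\ref{pr:Contr} at level $E+1$ with $N=M!$, and pass to the limit by
Lemma~\ref{le:Dist}(c).

\emph{Step 3. Initial values with unbounded energies.} Let $E:=\calE(p_0)+1$ and
$p^N(t):=S^N_tp^N_0$, and put $e:=\calE(p^N)$ and $y:=\sfd(p^N,\bbP_Np_0)^2$.
For large $N$ we have $\calE(\bbP_Np_0)\le E$ and $y(0)<\Delta_E^2$. As long as
$e\ge E+1$ and $y\le\Delta_E^2$, estimates \eqref{eq:ChordEVI} and
\eqref{eq:Delta} give
\[
 \dot y\le-2(e-E)+|\bfL(e)|\,y\le-(e-E)\le-1 .
\]
So $y$ decreases until $p^N$ enters $\Sigma_N(E{+}1)$, which happens at a time
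$\tau_N\le y(0)$. Since $y(0)\to0$, we have $\tau_N\to0$ and
$\sup_{t\le\tau_N}\sfd(p^N(t),p_0)\to0$. Step 1 applies to the initial values
$p^N(\tau_N)$, and (a) follows from the continuity of $t\mapsto S_tp_0$.
\end{proof}

\section{The semiflow as a gradient flow}\label{se:Char}

In this section we fix $p_0\in\dom(\calE)$ and write
\[
 p(t):=S_tp_0,\qquad p^N(t):=S^N_t\bbP_Np_0,\qquad v:=b(p),\qquad v^N:=b(p^N).
\]
The time $T>0$ is arbitrary, and $Q:={]0,T[}\times\Omega$.

\subsection{Weak solutions}

\begin{theorem}[The orbits solve the equation]\label{th:Weak}
We have $v\in\mathrm H^1(0,T;\rmL^2(\Omega))$ and $\dot v=-\psi(p)$. Moreover,
$\sqrt{k(p)}\,(W'(p)-G)\in\rmL^2(Q)$,
$p\in\mathrm W^{1,1}(0,T;\rmL^1(\Omega))$, and \eqref{eq:PDE} holds almost
everywhere. In particular, $p$ is a weak solution: all
$\varphi\in\rmC^1_{\mathrm c}({[0,\infty[}\times\ol\Omega)$
satisfy\footnote{In \cite[Sec.\,5.1]{MieSum26} the initial term is printed with
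the opposite sign.}
\[
 [p_0\,\varphi(0)]+\int_0^\infty\Big[\,p\,\partial_t\varphi
 -k(p)\big(W'(p)-G-c(p)\big)\varphi\Big]\dd t=0 .
\]
\end{theorem}

\begin{proof}
We know that $v^N\to v$ in $\rmL^2(Q)$, and \eqref{eq:EDB.N} bounds $\dot v^N$ in
$\rmL^2(Q)$. Hence $\dot v^N\rightharpoonup\dot v$. As a function of $b(r)$, the
quantity $\sqrt{k(r)}$ has the bounded derivative $k'(r)/2$. Therefore
$\sqrt{k(p^N)}\to\sqrt{k(p)}$ in $\rmL^2(Q)$. By Lemma~\ref{le:Tangent} the
multipliers $c(p^N)$ are bounded. Along a subsequence they converge weakly$^*$
in $\rmL^\infty(0,T)$ to some $\bar c$, and $p^N\to p$ almost everywhere. Now
\eqref{eq:ODE} gives
\[
 \sqrt{k(p^N)}\,W'(p^N)\ \rightharpoonup\ -\dot v+\sqrt{k(p)}\,(G+\bar c)
 \qquad\text{in }\rmL^2(Q).
\]
Since $p>0$, the left-hand side also converges almost everywhere to
$\sqrt{k(p)}\,W'(p)$, and the two limits agree. Thus
\[
 \dot p=\sqrt{k(p)}\,\dot v=-k(p)\big(W'(p)-G-\bar c\big)\in\rmL^1(Q).
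\]
Finally, $[\dot p]=0$ forces $\bar c=c(p)$. The weak formulation follows on
integrating by parts in $t$.
\end{proof}

\subsection{Curves of maximal slope}

The next result is \cite[Thm.\,5.5]{MieSum26} without the monotonicity condition
assumed there.

\begin{theorem}[Energy balance and convergence of energies]\label{th:Slope}
The function $t\mapsto\calE(p(t))$ is absolutely continuous, and
\[
 \ddt\calE(p)=-\calR(p,\dot p)-\calR^*\big(p,-\mathrm D\calE(p)\big)
 \qquad\text{a.e.\ in }{]0,\infty[}.
\]
Moreover, $\calE(p^N(t))\to\calE(p(t))$ for every $t\ge0$.
\end{theorem}

\begin{proof}
The function $e(t):=\calE(p(t))$ is nonincreasing and lower semicontinuous,
hence right-continuous. For $h>0$ and almost every $t$, inequality
\eqref{eq:Tangent} and $\psi(p)=-\dot v$ give
\[
 e(t{+}h)-e(t)\ge-\big\langle\dot v(t),v(t{+}h)-v(t)\big\rangle
 +\tfrac12\bfL(e(0))\,\|v(t{+}h)-v(t)\|^2 .
\]
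Divide by $h$, integrate over ${]0,T[}$, and let $h\to0$. The left-hand side is
$\frac1h\int_T^{T+h}e\dd t-\frac1h\int_0^he\dd t$, and the difference quotients
of $v$ tend to $\dot v$ in $\rmL^2(Q)$. We obtain
$e(T)-e(0)\ge-\int_0^T\|\dot v\|^2\dd t$. Together with \eqref{eq:EDB.N},
\eqref{eq:Recovery} and $\dot v^N\rightharpoonup\dot v$, this yields
\[
 e(T)\le\liminf_{N\to\infty}\calE(p^N(T))\le\limsup_{N\to\infty}\calE(p^N(T))
 \le e(0)-\int_0^T\|\dot v\|^2\dd t\le e(T).
\]
So equality holds throughout, for every $T$. Both assertions follow, because
$\calR(p,\dot p)$ and $\calR^*(p,-\mathrm D\calE(p))$ each equal
$\frac12\|\dot v\|^2$.
\end{proof}

\subsection{The EVI on sublevels}

Fix $E>\inf\calE$ and $\Lambda\in\R$. We assume that there are numbers
$\Lambda_N\to\Lambda$ such that, for all large $N$, any $q_0,q_1\in\Sigma_N(E)$
are joined by a constant-speed minimizing geodesic $\gamma$ of
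$(\bfP_N,\calD^k_N)$ with
\begin{equation}\label{eq:Convex}
 \calE(\gamma(s))\le(1-s)\calE(q_0)+s\,\calE(q_1)
 -\frac{\Lambda_N}2\,s(1-s)\,\calD^k_N(q_0,q_1)^2\qquad\text{for }s\in[0,1].
\end{equation}
The hypothesis of \cite[Thm.\,5.7]{MieSum26} is a special case. There,
connecting geodesics lie in a sublevel on which the Riemannian Hessian of
$\calE$ is at least $\Lambda_N^{\mathrm{glo}}(E)$, and
$\Lambda=\liminf_N\Lambda_N^{\mathrm{glo}}(E)$. This gives \eqref{eq:Convex} with
$\Lambda_N=\min\{\Lambda,\Lambda_N^{\mathrm{glo}}(E)\}$. As in \cite{MieSum26},
which draws on \cite{MurSav20}, we prove the EVI in $\bfP_N$ and pass to the
limit in its integrated form.

\begin{theorem}[Sublevel EVI]\label{th:EVI}
Under this assumption, all $p_0,q\in\Sigma(E)$ and $0\le s<t$
satisfy\footnote{In \cite[Thm.\,5.7]{MieSum26} the integrand is printed as
$\ee^{-\Lambda r}$. Integrating the differential EVI stated there produces
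$\ee^{\Lambda r}$.}
\begin{equation}\label{eq:EVI}
 \frac{\ee^{\Lambda(t-s)}}2\,\calD^k(p(t),q)^2-\frac12\,\calD^k(p(s),q)^2
 \le\big(\calE(q)-\calE(p(t))\big)\int_0^{t-s}\ee^{\Lambda r}\dd r .
\end{equation}
Consequently, the upper right Dini derivative satisfies, for all $t\ge0$,
\[
 \frac12\frac{\mathrm d^+}{\mathrm dt}\calD^k(p(t),q)^2
 +\frac\Lambda2\,\calD^k(p(t),q)^2\le\calE(q)-\calE(p(t)).
\]
\end{theorem}

\begin{proof}
The second inequality follows from the first on dividing by $t-s$ and letting
$t\searrow s$. By the semiflow property it suffices to prove \eqref{eq:EVI} for
$s=0$.

\emph{Step 1. Energies strictly below $E$.} Suppose $\calE(p_0),\calE(q)<E$. For
large $N$, the curve $p^N$ and the point $q^N:=\bbP_Nq$ lie in $\Sigma_N(E)$. The
function $f:=\calD^k_N(p^N,q^N)$ is locally Lipschitz. We claim that, wherever
it is differentiable,
\begin{equation}\label{eq:EVI.N}
 f\dot f\le\calE(q^N)-\calE(p^N)-\tfrac12\Lambda_Nf^2 .
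\end{equation}
This is trivial where $f=0$. Otherwise fix $t$, and let $\gamma$ join $p^N(t)$ to
$q^N$ as in \eqref{eq:Convex}. The step functions
$(b(\gamma(\sigma))-v^N(t))/\sigma$ have norm at most $f(t)$. So they converge,
along a sequence $\sigma\to0$, to a step function $w$ with $\|w\|\le f(t)$. By
\eqref{eq:Tangent} and \eqref{eq:Convex}, the right-hand side of
\eqref{eq:EVI.N} is at least
$\langle\psi(p^N),w\rangle=-\langle\dot v^N,w\rangle$. On the other hand, for
$\theta>0$ the triangle inequality gives
\[
 f(t+\theta\sigma)-f(t)\le\calD^k_N\big(p^N(t+\theta\sigma),\gamma(\sigma)\big)
 -\sigma f(t).
\]
Dividing by $\sigma$ and using Lemma~\ref{le:Dist}(b), we obtain in the limit
\[
 \theta f\dot f\le f\,\|w-\theta\dot v^N\|-f^2
 \le\tfrac12\big(\|w-\theta\dot v^N\|^2-f^2\big)
 \le-\theta\langle\dot v^N,w\rangle+\tfrac12\theta^2\|\dot v^N\|^2 .
\]
Dividing by $\theta$ and letting $\theta\to0$ proves \eqref{eq:EVI.N}.

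Multiply \eqref{eq:EVI.N} by $\ee^{\Lambda_Nt}$ and integrate. Since $\calE(p^N)$
is nonincreasing,
\[
 \tfrac12\ee^{\Lambda_Nt}f(t)^2-\tfrac12f(0)^2
 \le\big(\calE(q^N)-\calE(p^N(t))\big)\int_0^t\ee^{\Lambda_Nr}\dd r .
\]
Along $N=M!$ this converges to \eqref{eq:EVI}, by Lemma~\ref{le:Dist}(c),
\eqref{eq:Recovery} and Theorem~\ref{th:Slope}.

\emph{Step 2. Energies equal to $E$.} We use Lyapunov's convexity theorem
\cite[Thm.\,5.5]{Rudi91}: for $F\in\rmL^1(\Omega;\R^3)$ and $\theta\in{]0,1[}$
there is a measurable set $A$ with $\int_AF\dd x=\theta[F]$. Pick $q_*\in\bfP$
with $\calE(q_*)<E$, and take
\[
 F=\big(q_*-q,\ \ |q_*-q|,\ \ W(q_*)-W(q)-G\,(q_*-q)\big).
\]
Let $q_\theta$ equal $q_*$ on $A$ and $q$ elsewhere. Then $q_\theta\in\bfP$,
$\calE(q_\theta)=(1-\theta)\calE(q)+\theta\calE(q_*)<E$, and $q_\theta\to q$ as
$\theta\to0$. Approximate $p_0$ in the same way. Inequality \eqref{eq:EVI} holds
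for the approximations by Step 1. It passes to the limit by
Theorem~\ref{th:Semiflow}(b), the $\rmL^1$ continuity of $\calD^k$, and the lower
semicontinuity of $\calE$.
\end{proof}

\end{document}
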